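# Transparent points of the discrete NLS equation with saturation in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study standing solitons of the discrete nonlinear Schrödinger equation with saturation on $\mathbb Z^d$. A lattice spacing is a *transparent point* if the linearization at a symmetric soliton has a zero eigenvalue. For $d=1$, Alfimov, Korobeinikov, Lustri and Pelinovsky predicted an infinite sequence of such points by formal asymptotics. We prove that infinitely many exist in every dimension.

We first show that the complex singularities of the radial ground state nearest to the real axis form finitely many logarithmic quadruplets, and exactly one quadruplet if $d\le2$. We then prove sharp, exponentially small, oscillatory asymptotic formulas for the Peierls–Nabarro barrier and the translational eigenvalues. For $d\le2$ we enumerate all small transparent points, which for $d=1$ proves the predicted formula. For $d=2$ we also find the distance between the transparent points of the site-centred and cell-centred solitons.

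## 1. Introduction

A lattice pins its solitons at a few symmetric positions, and the Peierls–Nabarro (PN) barrier measures the cost of moving between them. For the cubic discrete NLS equation in dimensions $d\le3$, Jenkinson and Weinstein [11] constructed the pinned solitons and bounded the barrier above by an exponentially small quantity. With a saturable nonlinearity, computations show that the barrier changes sign repeatedly, both on the chain [10, 15] and on the square lattice [16, 18].

The saturable model is
$$
i\dot\psi_n+(\Delta_h\psi)_n+\psi_n-\frac{\theta\psi_n}{1+|\psi_n|^2}=0,\qquad (\Delta_h\psi)_n=\frac1{h^2}\sum_{j=1}^d(\psi_{n+e_j}-2\psi_n+\psi_{n-e_j}),
$$
where $n\in\mathbb Z^d$, $h$ is the lattice spacing, and $\theta>1$. Standing lattice solitons are real $\ell^2$ solutions of
$$
(-\Delta_h+c)u=N(u),\qquad c:=\theta-1,\qquad N(u):=\frac{\theta u^3}{1+u^2}. \tag{1.1}
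$$
With $\langle u,v\rangle=h^d\sum u_nv_n$, they are critical points of the action
$$
S_h(u)=\tfrac12\langle(-\Delta_h+c)u,u\rangle-h^d\sum_nF(u_n),\qquad F(u):=\tfrac\theta2\left[u^2-\log(1+u^2)\right].
$$
For $\sigma\in\{0,1\}^d$, we call $u$ *$\sigma$-symmetric* if it is invariant under each reflection $n_j\mapsto\sigma_j-n_j$. As in [15], the PN barrier is the difference of the actions of two symmetric solitons. The next definition is taken from [1].

**Definition 1.1.** A spacing $h$ is a *transparent point* of a symmetric soliton $u$ if $S_h''(u)=-\Delta_h+c-N'(u)$ has a zero eigenvalue.

The continuum limit of (1.1) has a positive radial ground state $U$, which solves
$$
U''+\frac{d-1}{r}U'+U-\frac{\theta U}{1+U^2}=0. \tag{1.2}
$$
We also write $U(x)=U(|x|)$. For $d=1$, Alfimov, Korobeinikov, Lustri and Pelinovsky [1] proved that the nearest complex singularities of $U$ are $\pm\alpha\pm i\beta$, with $\beta=\pi/(2\sqrt c)$. Following the mechanism proposed in [2, 9], they conjectured a sequence of transparent points $h_m\sim4\alpha/(2m-1)$. The transparent point $h=\sqrt2$ is known from an exact solution [12].

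Baldomá, Guardia and Pelinovsky [3] have since justified this mechanism for a fourth-order ODE with polynomial nonlinearity, whose limiting orbit is explicit and meromorphic. They list the saturable nonlinearity as a direction for further work. A related oscillatory Stokes constant is studied in [4]. For $d=1$, equation (1.1) is a McMillan map with an added linear term. Splitting formulas for perturbed McMillan maps were proved in [8, 14], in a different regime where the limiting profile is a hyperbolic secant. To our knowledge, the conjecture of [1] has remained open, and no asymptotic formula for the saturable lattice was available for $d\ge2$.

Our first result extends the main theorem of [1] to all dimensions.

**Theorem 1.1.** *Let $d\ge1$ and $\theta>1$. There are $\beta\in(0,\pi/(2\sqrt c)]$, $J\ge1$ and $0<\alpha_1<\dots<\alpha_J$ such that $U$ is holomorphic for $|\operatorname{Im}r|<\beta$ and continuous in the closed strip, and its singular set on the boundary is $\Sigma=\{\pm\alpha_l\pm i\beta\}$. If $r_0\in\Sigma$ and $\operatorname{Im}r_0=\beta$, then $U(r_0)\in\{i,-i\}$ and*
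$$
U(r)=U(r_0)+i\sqrt\theta\,(r-r_0)\,\bigl|\log|r-r_0|\bigr|^{1/2}\left[1+\mathcal O\!\left(\frac{\log|\log|r-r_0||}{|\log|r-r_0||}\right)\right] \tag{1.3}
$$
*as $r\to r_0$ in the strip. If $d\le2$, then $J=1$.*

Define
$$
T(k):=\sum_{l=1}^J\operatorname{Re}\left[(\beta-i\alpha_l)^{(d-1)/2}e^{i\alpha_lk}\right],\qquad \nu:=\|\partial_1U\|_{L^2(\mathbb R^d)}^2,\qquad|\sigma|:=\sum_j\sigma_j,
$$
with the principal branch of the power. The following theorem is our main result.

**Theorem 1.2.** *Let $d\ge1$, $\theta>1$ and $\sigma\in\{0,1\}^d$. There is $c_*>0$ such that, for all small $h$, equation (1.1) has exactly one $\sigma$-symmetric soliton $u^\sigma$ with $\sup_n|u_n^\sigma-U(h(n-\sigma/2))|\le c_*$. The operator $S_h''(u^\sigma)$ has one simple eigenvalue below $-c_*$ and $d$ small eigenvalues $\lambda_j^\sigma(h)$. The rest of its spectrum lies above $c_*$. As $h\to0$,*
$$
\lambda_j^\sigma(h)=(-1)^{\sigma_j}\,\frac{8\pi^2\theta}{\nu}\,h^{(d-3)/2}e^{-2\pi\beta/h}\left[T(2\pi/h)+o(1)\right], \tag{1.4}
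$$
$$
S_h(u^\sigma)-S_h(u^0)=4|\sigma|\,\theta\,h^{(d+1)/2}e^{-2\pi\beta/h}\left[T(2\pi/h)+o(1)\right]. \tag{1.5}
$$
*There is $C>0$ such that each function in (1.4), and each function in (1.5) with $\sigma\ne0$, changes sign on every interval $t\le1/h\le t+C$ with $t$ large. In particular, every $u^\sigma$ has infinitely many transparent points.*

For $d\le2$, put
$$
\alpha:=\alpha_1,\qquad\varphi:=\frac{d-1}2\arctan\frac\alpha\beta,\qquad k_m:=\frac{\pi(m-\frac12)+\varphi}{\alpha}.
$$

**Theorem 1.3.** *Let $d\le2$. For each of these functions, all sufficiently small zeros are simple and form one sequence $\{h_m\}_{m\ge m_0}$ with*
$$
\frac{4\alpha}{h_m}=2m-1+\frac{d-1}{\pi}\arctan\frac\alpha\beta+o(1). \tag{1.6}
$$
*If $d=2$, the transparent points $h_m^{00}$ of $u^{(0,0)}$ and $h_m^{11}$ of $u^{(1,1)}$ satisfy*
$$
\frac{2\pi}{h_m^{11}}-\frac{2\pi}{h_m^{00}}=(-1)^m\frac{2^{5/4}}{\alpha}\,e^{-(\sqrt2-1)\beta k_m}\left[\cos(\sqrt2\,\alpha k_m-\varphi)+o(1)\right]. \tag{1.7}
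$$
*Consequently, $h_m^{00}\ne h_m^{11}$ for a set of integers $m$ of density one.*

For $d\ge2$, equation (1.2) is not autonomous and (1.1) is not a finite-dimensional map. Hence neither the quadrature used in [1] nor the invariant manifolds used in [3, 8, 14] are available. We replace the quadrature by the inequality $\operatorname{Re}U>0$. We replace the manifolds by a band-limited approximate solution, controlled up to distance $\mathcal O(h)$ from the singularities. As in the splitting literature, the leading term comes from this inner scale. The logarithm in (1.3) makes the inner problem perturbative, so no unknown Stokes constant appears.

Section 2 proves Theorem 1.1. Section 3 constructs the approximate solution and evaluates the relevant oscillatory integrals. Section 4 proves Theorems 1.2 and 1.3, and Section 5 lists what remains open.

## 2. Ground state of the radial equation

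Write $f(u):=N(u)-cu=u-\theta u/(1+u^2)$ and $r=x+iy$. We use the energy
$$
E:=(U')^2+U^2-\theta\log(1+U^2),\qquad E'=-\frac{2(d-1)}r(U')^2. \tag{2.1}
$$

### 2.1. Standard properties

The ground state is constructed in [5, 6]. It is even, real analytic and exponentially decaying, with $U'<0$ for $r>0$ and $f(U(0))>0$. For $d\ge2$ it is, up to dilation, a minimizer of $\int|\nabla u|^2$ under one integral constraint. The next lemma is standard; we recall the argument of [7].

**Lemma 2.1.** *The operator $L=-\Delta+c-N'(U)$ on $L^2(\mathbb R^d)$ has exactly one negative eigenvalue. Its kernel is spanned by $\partial_1U,\dots,\partial_dU$.*

*Proof.* For $d=1$ this is Sturm's theorem. For $d\ge2$, we have
$$
LU=-\frac{2\theta U^3}{(1+U^2)^2},\qquad L(rU')=2f(U).
$$
The first identity and the minimizing property give exactly one negative eigenvalue. A radial null vector would therefore change sign exactly once, and it would be orthogonal to both right-hand sides. Their ratio is a multiple of $(U^2-c)(1+U^2)/U^2$, which is strictly monotone in $r$. Some linear combination of them thus has the same sign as the null vector, a contradiction.

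In the sector of first spherical harmonics, $U'$ has one sign, so zero is the lowest eigenvalue and is simple. The higher sectors are strictly positive. ∎

Variation of constants on the real axis, followed by Gronwall's inequality on vertical segments, extends $U$ to large $x$ in any horizontal strip. There
$$
U(r)=A_0r^{1-d/2}K_{d/2-1}(\sqrt c\,r)+\mathcal O(e^{-3\sqrt cx}),
$$
where $A_0>0$ and $K$ is the modified Bessel function. Hence, as $x\to+\infty$, uniformly for bounded $y$,
$$
Q:=-\frac{U'}U=\sqrt c+\frac{d-1}{2r}+\mathcal O(x^{-2}),\qquad \arg U=-\sqrt c\,y-\frac{(d-1)y}{2x}+\mathcal O(x^{-2}). \tag{2.2}
$$

### 2.2. Continuation to the nearest singularities

Let $|y|<\beta$ be the maximal strip in which $U$ is holomorphic, so that $0<\beta\le\infty$. By (1.2), $U\ne\pm i$ at every regular point.

**Lemma 2.2.** *We have $\beta\le b_*:=\pi/(2\sqrt c)$, and $\operatorname{Re}U>0$ for $|y|<\beta$.*

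*Proof.* Suppose that $X=\operatorname{Re}U$ vanishes somewhere in $0<y<\min\{\beta,b_*\}$. By (2.2), there is a zero $r$ with minimal $y>0$. At this point $X_x=0$ and $X_{xx}\ge0$, and $X_y<0$ by Hopf's lemma. Thus $U'=i|X_y|$. Since $f(U)$ is imaginary there, (1.2) gives
$$
X_{xx}=-(d-1)\frac{|X_y|\,y}{|r|^2}.
$$
For $d\ge2$ this is a contradiction. For $d=1$, the Cauchy data at $r$ are imaginary. Then $U$ is imaginary on the whole horizontal line through $r$, contrary to (2.2).

If $d\ge2$ and $\beta\ge b_*$, then (2.2) gives $X<0$ for some large $x$ and some $y<b_*$, which we have just excluded. If $d=1$, then $\beta=b_*$ by [1, Theorem 2.2]. ∎

**Lemma 2.3.** *All assertions of Theorem 1.1 hold, except possibly the last one.*

*Proof.* For bounded $x$ and $0\le y<\beta$, Harnack's inequality gives $\operatorname{Re}U\ge(\beta-y)/C$. Hence
$$
\left|\frac{U}{1+U^2}\right|=\frac12\left|\frac1{U-i}+\frac1{U+i}\right|\le\frac C{\beta-y}.
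$$
Regard this term as a source in (1.2). Gronwall's inequality on vertical segments yields $|U|+|U'|\le C(1+|\log(\beta-y)|)$.

Since $\operatorname{Re}U>0$, the logarithm in (2.1) stays on its principal branch. Both $U'$ and $E'$ have integrable majorants in $y$. Therefore $U$ and $E$ extend continuously to $y=\beta$.

Let $\operatorname{Im}r_0=\beta$. If $U(r_0)\ne\pm i$, then $U'$ is bounded near $r_0$ by (2.1). Cauchy's existence theorem then continues $U$ across $r_0$.

If $U(r_0)=\pm i$, put $D=U-U(r_0)$. In a small half-disc at $r_0$, formula (2.1) gives
$$
-iU'=\pm\sqrt{\theta\log(1/|D|)+\mathcal O(1)} \tag{2.3}
$$
with a constant sign. The sign is $+$, because $\operatorname{Re}U(r_0-it)>0$ for small $t>0$.

Integrating (2.3) along segments from $r_0$ first gives $|D|\ge|r-r_0|$. Inserting this bound in (2.3) gives
$$
|U'|\le C|\log|r-r_0||^{1/2},\qquad |D|\le C|r-r_0|\,|\log|r-r_0||^{1/2}.
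$$
Thus $\log|D|=\log|r-r_0|+\mathcal O(\log|\log|r-r_0||)$, and one more integration proves (1.3).

By (1.3), the singular points are isolated. They form a compact set, which is nonempty because $\beta$ is maximal. Finally, $U$ is real on the imaginary axis, so $i\beta$ is a regular point. The symmetries $U(-r)=U(r)=\overline{U(\bar r)}$ arrange the singular points in quadruplets. ∎

### 2.3. A single quadruplet for $d\le2$

**Lemma 2.4.** *Let $d\le2$ and $P:=rQ$. Then $\operatorname{Re}Q>0$ and $\operatorname{Im}P>0$ for $x>0$ and $0<y<\beta$.*

On the real axis, $P$ is the function used in Kwong's uniqueness proof [13].

*Proof.* With $g:=1-\theta/(1+U^2)$, equation (1.2) becomes
$$
Q'=Q^2-\frac{d-1}rQ+g,\qquad \frac{P'}r=\frac{P^2+(2-d)P}{r^2}+g. \tag{2.4}
$$
The functions $\Phi_1=\operatorname{Re}Q/x$ and $\Phi_2=\operatorname{Im}P/(xy)$ extend continuously to the axes. We first check that both are positive on the axes and for large $x$.

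- For real $r>0$ we have $Q>0$ and $E\ge0$. Hence $\Phi_1>0$ and $U^2\Phi_2\ge(U')^2+Uf(U)>E\ge0$.
- On the imaginary axis, $Q(iy)=i\tau(y)$ with $\tau=\frac d{dy}\log U(iy)$. There $\Phi_1=\tau'$ and $\Phi_2=\tau'+\tau/y$. We have $\tau'=g-\tau^2-(d-1)\tau/y$ and $\tau'(0)>0$. At a first zero of $\tau'$ we would get $\tau''=g_y+(d-1)\tau/y^2>0$, which is impossible.
- As $x\to\infty$, (2.2) and Cauchy's estimate give $Q\to\sqrt c$ and $P'\to\sqrt c$, uniformly in $y$.

If the lemma fails, there is thus a point with $x>0$ and minimal $y\in(0,\beta)$ at which one of the two inequalities becomes an equality. At this point $\arg U=-\int_0^y\operatorname{Re}Q\,dy$ lies in $(-\pi/2,0)$, by Lemma 2.2. Hence $\operatorname{Im}g<0$.

Suppose that $\operatorname{Im}P=0$ there. Minimality implies that $P'$ is real and nonpositive, and $\operatorname{Re}Q\ge0$ implies $P\ge0$. In the second equation of (2.4), the left side then has nonnegative imaginary part and the right side has negative imaginary part. This is a contradiction.

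Suppose instead that $Q=it$ with $t$ real. Then $t\ge0$, since $\operatorname{Im}P=xt$. The first equation of (2.4) gives
$$
\partial_y\operatorname{Re}Q=-\operatorname{Im}Q'=(d-1)\frac{tx}{|r|^2}-\operatorname{Im}g>0,
$$
which contradicts minimality. ∎

*Proof of Theorem 1.1.* It remains to show that $J=1$ for $d\le2$. By Lemma 2.4 and continuity, $|U(x+i\beta)|$ is nonincreasing for $x>0$. If $J\ge2$, it would equal $1$ on $[\alpha_1,\alpha_2]$. But (1.3) shows that $|U(x+i\beta)|\ne1$ for $x\ne\alpha_1$ close to $\alpha_1$. ∎

## 3. Band-limited approximation of the lattice solitons

### 3.1. Fourier multipliers in a tube

For $0\le b<\beta$, let $\mathcal T_b=\{z=x+iy\in\mathbb C^d:|y|\le b\}$. Functions on $\mathcal T_b$ are understood to be continuous, and holomorphic in the interior. The number $r=\sqrt{z\cdot z}$ satisfies $|\operatorname{Im}r|\le|y|$, so $U$ extends to these tubes. Set
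$$
\delta=\beta-|y|,\qquad\rho=\min\{\beta,\operatorname{dist}(r,\Sigma)\}\ge\delta,\qquad\ell(t)=\log\frac{e\beta}t,\qquad\eta=(1+|x|)^{-d-2}.
$$
Without an argument, $\ell$ means $\ell(\delta)$. The function $t\,\ell(t)^{1/2}$ increases on $(0,\beta]$. The function $\rho$ is Lipschitz in $z$, since $|z|/|r|$ is bounded where $\rho<\beta$. Section 2 gives, for some $c_0>0$,
$$
|U\pm i|\ge2c_0\,\rho\,\ell(\rho)^{1/2},\qquad|U|\le C\eta,\qquad|\nabla U|\le C\ell^{1/2}\eta. \tag{3.1}
$$

A *weight* is a function $\omega=\delta^{-a}\ell^\kappa\rho^{-\mu}\eta$ with $a>0$, $\kappa\in\mathbb R$ and $\mu\ge0$. We write
$$
\|g\|_\omega=\sup_{\mathcal T_b}\frac{|g|}\omega,\qquad\|g\|_Y=\sup_{\mathbb R^d}\frac{|g|}\eta,\qquad\hat g(p)=\int g(x)e^{ip\cdot x}dx.
$$
A Fourier multiplier acts by convolution in $x$ and is denoted by its symbol. Constants below do not depend on $b$.

**Lemma 3.1.** *Suppose that $|\partial^\gamma B(p)|\le C_\gamma(1+|p|)^{-2-|\gamma|}$ for all $\gamma$, and that $|g|\le\delta^{-2}\omega$ on $\mathcal T_b$. Then $|Bg|\le C\omega$ on $\mathcal T_b$. If also $B=0$ for $|p|\le\Lambda$, then $|Bg|\le C\min\{1,(\Lambda\delta)^{-2}\}\,\omega$.*

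*Proof.* Take a dyadic decomposition $B=\sum_{j\ge0}B_j$. The convolution kernel $\mathcal K_j$ of $B_j$ is entire. Integration by parts gives, for every $M$,
$$
|\mathcal K_j(x+iy)|\le C_M2^{j(d-2)}(1+2^j|x|)^{-M},\qquad|y|\le\beta2^{-j}.
$$
Fix $z\in\mathcal T_b$ and put $\delta_j=\max\{\delta,\beta2^{-j}\}$. Let $y_j$ be the point of the segment $[0,y]$ with $\beta-|y_j|=\delta_j$. By Cauchy's theorem,
$$
B_jg(z)=\int_{\mathbb R^d}\mathcal K_j(z-z')g(z')\,dx',\qquad z'=x'+iy_j.
$$
Here $|y-y_j|\le\beta2^{-j}\le\rho(z')$. Hence $\rho(z)\le C(1+2^j|x-x'|)\rho(z')$. Also $\eta(x')\le(1+|x-x'|)^{d+2}\eta(x)$. It follows that
$$
|B_jg(z)|\le C\,4^{-j}\delta_j^{-2-a}\ell(\delta_j)^\kappa\rho(z)^{-\mu}\eta(x).
$$
These bounds decay geometrically on both sides of $2^j\approx\beta/\delta$, because $a>0$. Their sum is at most $C\omega(z)$.

Each bound is also at most $C4^{-j}\delta^{-2}\omega(z)$. Summing over $2^j\ge\Lambda/C$ proves the second claim. ∎

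### 3.2. Construction and estimates

Fix a smooth radial cutoff $\chi$ with $\chi(p)=1$ for $|p|\le1.8\pi$ and $\chi(p)=0$ for $|p|\ge1.9\pi$. Define
$$
G=\frac1{|p|^2+c},\qquad G_h=\frac{\chi(\varepsilon p)}{\Omega_h(p)+c},\qquad\Omega_h(p)=\frac4{h^2}\sum_j\sin^2\frac{hp_j}2.
$$
Here $\varepsilon>0$ is small, and $h$ is *complex* with $|h-\varepsilon|\le\tau_0\varepsilon$. This will let us differentiate in $h$ by Cauchy's estimate.

If $\tau_0\le0.01$ is fixed small enough, then $\operatorname{Re}\Omega_h\ge|p|^2/C$ on the support of $G_h$. Taylor's formula for the sine gives
$$
|\partial^\gamma G_h|\le C_\gamma(1+|p|)^{-2-|\gamma|},\qquad|\partial^\gamma(G_h-G)|\le C_\gamma\varepsilon^2(1+|p|)^{-|\gamma|}. \tag{3.2}
$$
All estimates in this section are uniform in $\varepsilon$ and $h$.

**Lemma 3.2.** *Let $g=G_h(Vg)+\phi$ on $\mathcal T_b$, where $|V|\le C\delta^{-2}\ell^{-1}$ and $\|g\|_\omega<\infty$. Then $\|g\|_\omega\le C(\|g\|_Y+\|\phi\|_\omega)$.*

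*Proof.* Let $\Pi=\chi(p/\Lambda)$ and write
$$
g=\Pi g+(1-\Pi)\phi+(1-\Pi)G_h(Vg).
$$
The kernel of $\Pi$ is entire and rapidly decreasing in the tube, and $\omega\ge\eta/C$. So the first two terms have norm at most $C_\Lambda(\|g\|_Y+\|\phi\|_\omega)$.

By Lemma 3.1 with the weight $\omega/\ell$, the last term has norm at most
$$
C\sup_\delta\frac{\min\{1,(\Lambda\delta)^{-2}\}}{\ell(\delta)}\,\|g\|_\omega\le\frac{C}{\ell(1/\Lambda)}\|g\|_\omega,
$$
with $C$ independent of $\Lambda$. For a large fixed $\Lambda$, this term is absorbed by the left side. ∎

**Lemma 3.3.** *For small $\varepsilon$, the equation $w=G_hN(w)$ on $\mathbb R^d$ has a solution which extends to an entire function and satisfies, on $\mathcal T_{\beta-\varepsilon}$,*
$$
|w-U|\le C\varepsilon^2\delta^{-1}\ell^{-1/2}\eta,\qquad|w\pm i|\ge c_0\,\rho\,\ell(\rho)^{1/2}. \tag{3.3}
$$
*It is holomorphic in $h$, real on $\mathbb R^d$ for real $h$, and invariant under reflections and permutations of the coordinates.*

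*Proof.* Since $U=GN(U)$, the difference $v=w-U$ must solve
$$
v=G_h[N(U+v)-N(U)]+\phi,\qquad\phi=(G_h-G)N(U). \tag{3.4}
$$
By (3.1), $|N(U)|\le C\delta^{-1}\ell^{-1/2}\eta$. Cauchy's estimate then gives $|(-\Delta+c)N(U)|\le C\delta^{-3}\ell^{-1/2}\eta$. Lemma 3.1 with $B=\varepsilon^{-2}(G_h-G)G$ yields
$$
|\phi|\le C\varepsilon^2\omega_0,\qquad\omega_0:=\delta^{-1}\ell^{-1/2}\eta.
$$

We first solve (3.4) on $\mathbb R^d$, in the space of even continuous functions with the norm $\|\cdot\|_Y$. There $GN'(U)$ is compact, and $I-GN'(U)$ is invertible by Lemma 2.1. A dyadic decomposition and (3.2) give
$$
\|G_h-G\|_{Y\to Y}\le C\sum_j\min\{\varepsilon^2,4^{-j}\}\to0.
$$
The contraction principle provides a locally unique solution with $\|v\|_Y\le C\varepsilon^2$, holomorphic in $h$. Reality and symmetry follow from uniqueness. Since $G_h$ has compact support, $w$ is entire. For fixed $\varepsilon$, all its derivatives are $\mathcal O(\eta)$ in the tube.

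Next consider the continuous function
$$
\mathcal M(b)=\sup_{\mathcal T_b}\frac{|v|}{\delta\,\ell^{1/2}\eta},\qquad\mathcal M(0)\le C\varepsilon^2.
$$
Suppose that $b\le\beta-\varepsilon$ and $\mathcal M(b)\le c_0$. By (3.1), the segment from $U$ to $w$ stays at distance at least $c_0\rho\,\ell(\rho)^{1/2}$ from $\pm i$. Hence (3.4) continues to $\mathcal T_b$, and $V=\int_0^1N'(U+tv)\,dt$ satisfies $|V|\le C\delta^{-2}\ell^{-1}$.

Lemma 3.2 gives $|v|\le C\varepsilon^2\omega_0$ on $\mathcal T_b$. Therefore $\mathcal M(b)\le C/\ell(\varepsilon)<c_0/2$. By continuity, these bounds hold up to $b=\beta-\varepsilon$. ∎

The next lemma shows that the high derivatives of $w$ concentrate near the singular set. Write $g\prec\psi$ if, for every $a\in(0,1]$, we have $|g|\le C_a(\rho/\delta)^a\psi$ on $\mathcal T_{\beta-2\varepsilon}$. This relation is preserved under products.

**Lemma 3.4.** *We have*
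$$
\partial^\gamma w\prec\rho^{1-|\gamma|}\ell^{-1/2}\eta\quad(|\gamma|\ge2),\qquad\partial^\gamma[F(w)]\prec\rho^{-|\gamma|}\eta\quad(|\gamma|\ge1).
$$

*Proof.* By (3.1), (3.3) and Cauchy's estimate, $|\nabla w|\le C\ell^{1/2}\eta$ and $\|\partial^\gamma w\|_Y\le C_\gamma$. Since $\ell(\delta)/\ell(\rho)\le1+\log(\rho/\delta)$, (3.3) also gives
$$
N^{(l)}(w)\prec(\rho\,\ell^{1/2})^{-l-1},\qquad l\ge0.
$$
We use induction on $|\gamma|\ge2$. Differentiating the equation for $w$ gives
$$
\partial^\gamma w=G_h(N'(w)\partial^\gamma w)+G_hH.
$$
Here $H$ is a sum of terms $N^{(l)}(w)\,\partial^{\gamma_1}w\cdots\partial^{\gamma_l}w$ with $l\ge2$, $|\gamma_i|\ge1$ and $\sum\gamma_i=\gamma$. Each factor satisfies $\partial^{\gamma_i}w\prec\rho^{1-|\gamma_i|}\ell^{1/2}\eta$. Hence $H\prec\rho^{-1-|\gamma|}\ell^{-1/2}\eta$.

Thus $|H|\le C_a\delta^{-2}\omega$ for the weight $\omega=\delta^{-a}\ell^{-1/2}\rho^{1+a-|\gamma|}\eta$. Lemmas 3.1 and 3.2 give $|\partial^\gamma w|\le C_a\omega$, which is the first claim.

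The second claim follows from the same product estimate applied to $N^{(l-1)}(w)\,\partial^{\gamma_1}w\cdots\partial^{\gamma_l}w$ with $l\ge1$. ∎

### 3.3. Oscillatory integrals of the action density

Define
$$
\mathcal E:=\tfrac12\,w\,(\Omega_h+c)w-F(w),\qquad\text{where}\quad(\Omega_h+c)w=\chi(\varepsilon p)N(w).
$$
On $\mathcal T_{\beta-2\varepsilon}$, both $N(w)$ and $\nabla[F(w)]=N(w)\nabla w$ are $\mathcal O(\varepsilon^{-1}\eta)$, and hence so is $\mathcal E$. Shifting the contour gives the rough bound
$$
|\hat g(p)|+|\nabla\hat g(p)|\le C\varepsilon^{-1}e^{-(\beta-2\varepsilon)|p|},\qquad g\in\{N(w),\mathcal E\}. \tag{3.5}
$$

**Lemma 3.5.** *Fix a unit vector $\mathbf e$. For $1.95\pi\le\varepsilon k\le3\pi$, define $A_{\mathbf e}$ by*
$$
\hat{\mathcal E}(k\mathbf e)=-\theta\left(\frac{2\pi}k\right)^{(d+1)/2}e^{-\beta k}A_{\mathbf e}(k,h).
$$
*Then $A_{\mathbf e}=T(k)+o(1)$ and $\partial_kA_{\mathbf e}=T'(k)+o(1)$ as $\varepsilon\to0$, uniformly in $k$ and $h$.*

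*Proof.* Use orthogonal coordinates $(x_1,x')$ with $x_1=x\cdot\mathbf e$. Let $\Gamma$ be the plane $y=(\beta-2\varepsilon)\mathbf e$, and put $M=d+3$. Let $r_0$ range over the points of $\Sigma$ with $\operatorname{Im}r_0=\beta$.

*Step 1: the distance $\rho$ on $\Gamma$.* For $\varepsilon=0$, the equation $z\cdot z=r_0^2$ holds on $\Gamma$ only at $z=(r_0,0)$. So $\rho$ is bounded below away from these points. Near such a point,
$$
r-r_0=z_1-r_0+\frac{|x'|^2}{2r_0}+\mathcal O\left((|z_1-r_0|+|x'|^2)^2\right).
$$
Both $z_1-r_0$ and $1/r_0$ have negative imaginary part. Therefore
$$
\rho\asymp\varepsilon+|x_1-\operatorname{Re}r_0|+|x'|^2. \tag{3.6}
$$
Consequently,
$$
\int_\Gamma\rho^{-\mu}(1+|x|)\,\eta\,dx\le C\varepsilon^{(d+1)/2-\mu}\qquad\text{for }\mu>\tfrac{d+1}2. \tag{3.7}
$$

*Step 2: the quadratic term.* Its Fourier transform at $k\mathbf e$ is a constant multiple of
$$
\int\hat w(k\mathbf e-p)(\Omega_h(p)+c)\hat w(p)\,dp.
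$$
Since $\hat w$ is supported in $|p|\le1.9\pi/\varepsilon$, both $|p|$ and $|k\mathbf e-p|$ are at least $0.05\pi/\varepsilon$ in this integral. The transform of $w(\cdot+iy)$ is $e^{p\cdot y}\hat w(p)$. By the Cauchy–Schwarz inequality, Plancherel's theorem, Lemma 3.4 with $a=1$, and (3.7), the integral is bounded by
$$
Ce^{-\beta k}\varepsilon^{2M-2}\|\nabla^Mw\|_{L^2(\Gamma)}^2\le Ce^{-\beta k}\,\frac{\varepsilon^{(d+1)/2}}{\ell(\varepsilon)}.
$$
It therefore contributes $o(1)$ to $A_{\mathbf e}$.

*Step 3: the nonlinear term.* Integration by parts and a contour shift give
$$
\widehat{F(w)}(k\mathbf e)=(-ik)^{-M}\int_\Gamma\partial_1^M[F(w)]\,e^{ikz_1}dx.
$$
By Lemma 3.4, $|\varepsilon^M\partial_1^M[F(w)]|\le C(\varepsilon/\rho)^{M-1}\eta$ on $\Gamma$. So the region away from the points $(r_0,0)$ contributes $\mathcal O(\varepsilon^{d+2}e^{-\beta k})$.

Near $(r_0,0)$, put
$$
z_1=r_0+\varepsilon s,\qquad x'=\sqrt\varepsilon\,t,\qquad\zeta=s+\frac{|t|^2}{2r_0},\qquad\varkappa=\varepsilon k.
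$$
By (1.3) and (3.3),
$$
w=U(r_0)+i\varepsilon\sqrt{\theta\ell(\varepsilon)}\,(\zeta+o(1)),
$$
locally uniformly for $\operatorname{Im}s<-1$ and real $t$. The residue of $N$ at $\pm i$ is $-\theta/2$. Hence $\partial_s[F(w)]=N(w)\partial_sw\to-\theta/(2\zeta)$, together with all $s$-derivatives.

By (3.6), $\partial_s^M[F(w)]$ is dominated on $\operatorname{Im}s=-2$ by the integrable function $C(1+|s|+|t|^2)^{1-M}$. The contribution of $r_0$ is therefore $\varepsilon^{(d+1)/2}e^{ikr_0}(I+o(1))$, where
$$
I=-\frac{\theta}{2(-i\varkappa)^M}\iint\partial_s^{M-1}(\zeta^{-1})\,e^{i\varkappa s}\,ds\,dt.
$$
The residue theorem in $s$ and a Gaussian integral in $t$, which converges since $\operatorname{Re}(i/r_0)>0$, give
$$
I=\frac{\pi\theta}\varkappa\int_{\mathbb R^{d-1}}e^{-i\varkappa|t|^2/(2r_0)}dt=\frac\theta2\left(\frac{2\pi}\varkappa\right)^{(d+1)/2}(-ir_0)^{(d-1)/2}.
$$
Summation over $r_0=\pm\alpha_l+i\beta$ proves $A_{\mathbf e}=T+o(1)$.

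*Step 4: the derivative.* Differentiation in $k$ multiplies $\mathcal E$ by $iz_1$. In Step 2, one factor $w$ becomes $iz_1w$, which obeys the same spectral restriction and the same $L^2$ bound. In Step 3, the contribution of $r_0$ acquires the factor $ir_0$. This replaces $T$ by $T'-\beta T$, which proves the second claim. ∎

## 4. Transparent points of the lattice equation

### 4.1. The Peierls–Nabarro potential

Now let $h$ be real with $|h-\varepsilon|\le\tau_0\varepsilon/2$, and put $q=e^{-2\pi\beta/h}$. For a function $g$ on $\mathbb R^d$ and $\xi\in\mathbb R^d$, define the sequence $g_\xi=\{g(h(n-\xi))\}_n$. Sobolev's inequality on lattice cells gives $\|g_\xi\|\le C\|g\|_{H^d}$.

The symbol $\mathcal O_*(q^a)$ denotes a bound, uniform in $\xi$, which also holds after any fixed number of $\xi$-derivatives and at most one $h$-derivative at fixed $\varepsilon$.

The residual
$$
R=(\Omega_h+c)w-N(w)=(\chi(\varepsilon p)-1)N(w)
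$$
has spectrum in $|p|\ge1.8\pi/\varepsilon$. By (3.5) and Cauchy's estimate in $h$, each Sobolev norm of $R$, $x_jR$ and $\partial_hR$ is at most $C\varepsilon^{-C}e^{-1.8\pi\beta/\varepsilon}$. Put $L_\xi=S_h''(w_\xi)$ and $Z_j=(\partial_jw)_\xi$. Then
$$
S_h'(w_\xi)=R_\xi=\mathcal O_*(q^{0.85}),\qquad L_\xi Z_j=(\partial_jR)_\xi=\mathcal O_*(q^{0.85}),\qquad\langle Z_i,Z_j\rangle=\nu\delta_{ij}+o(1). \tag{4.1}
$$

We use the following result of Nakamura and Tadano [17]. Let $V$ be real, bounded and uniformly continuous, and take a bounded interval whose endpoints lie outside the spectrum of $-\Delta+V$. Then the spectral projections of $-\Delta_h+V(hn)$ onto this interval, embedded isometrically in $L^2(\mathbb R^d)$, converge in norm to that of $-\Delta+V$.

After an integer shift of $\xi$, the potential in $L_\xi$ differs from $c-N'(U(hn))$ by $\mathcal O(h)$. By Lemma 2.1, there is $\lambda_0>0$ such that $L_\xi$ has one eigenvalue below $-\lambda_0$, has $d$ eigenvalues of size $o(1)$, and has the rest of its spectrum above $\lambda_0$. By (4.1), the $Z_j$ span the eigenspace of the small eigenvalues up to $o(1)$. Hence the compression of $L_\xi$ to $\{Z_1,\dots,Z_d\}^\perp$ has a uniformly bounded inverse.

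All derivatives of $N$ are bounded on $\mathbb R$, and $\|\phi\|_\infty\le h^{-d/2}\|\phi\|$. The contraction principle therefore gives a locally unique solution of
$$
S_h'(w_\xi+\phi)=\sum_j\mu_jZ_j,\qquad\langle\phi,Z_j\rangle=0\quad(1\le j\le d). \tag{4.2}
$$
Differentiating (4.2) loses only powers of $h$, so $(\phi,\mu)=\mathcal O_*(q^{0.8})$. Define $u(\xi)=w_\xi+\phi$ and the PN potential $W(\xi)=S_h(u(\xi))$.

**Lemma 4.1.** *Let $k=2\pi/h$, $a_1=\hat{\mathcal E}(ke_1)$ and, for $d\ge2$, $a_2=\hat{\mathcal E}(k(e_1+e_2))$. Then*
$$
W(\xi)=\hat{\mathcal E}(0)+2a_1\sum_j\cos2\pi\xi_j+4a_2\sum_{i<j}\cos2\pi\xi_i\cos2\pi\xi_j+\mathcal O_*(q^{3/2}). \tag{4.3}
$$

*Proof.* Taylor's formula and (4.1) give $W(\xi)=S_h(w_\xi)+\mathcal O_*(q^{3/2})$. By Poisson summation,
$$
S_h(w_\xi)=h^d\sum_n\mathcal E(h(n-\xi))=\sum_{l\in\mathbb Z^d}\hat{\mathcal E}(kl)\,e^{2\pi il\cdot\xi}.
$$
By (3.5), the terms with $|l|\ge\sqrt3$ sum to $\mathcal O_*(q^{3/2})$. The symmetries of $w$ reduce the remaining terms to those in (4.3). ∎

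### 4.2. Proofs of the main results

*Proof of Theorem 1.2.* Let $\xi=\sigma/2$. By uniqueness in (4.2), $u^\sigma:=u(\sigma/2)$ is $\sigma$-symmetric. The vector $Z_j$ is odd under the $j$-th reflection and even under the others. Hence $\mu=0$, and $u^\sigma$ solves (1.1). By (3.3), it is within $\mathcal O(h^2)$ of $U_\xi$ in the supremum norm.

Let $\psi$ be the difference of two $\sigma$-symmetric solitons within $c_*$ of $U_\xi$. It is orthogonal to all $Z_j$ and satisfies $\|L_\xi\psi\|\le C(c_*+h^2)\|\psi\|$. So $\psi=0$ if $c_*$ is small. In particular, $u^\sigma$ is independent of $\varepsilon$ and smooth in $h$.

The operator $L^\sigma=S_h''(u^\sigma)$ differs from $L_\xi$ by $o(1)$ in norm, so its spectrum has the stated form. It commutes with the reflections. It therefore has exactly one small eigenvalue $\lambda_j^\sigma$ in the symmetry class of each $Z_j$, with eigenvector $Z_j+o(1)$.

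The vector $\Psi_j=-h^{-1}\partial_{\xi_j}u(\sigma/2)=Z_j+o(1)$ lies in the same class. Differentiating (4.2) thus gives $L^\sigma\Psi_j=t_jZ_j$ for some number $t_j$. Pairing this identity with the eigenvector gives $\lambda_j^\sigma=(1+o(1))t_j$. Pairing it with $\Psi_j$ gives $h^{-2}\partial_{\xi_j}^2W(\sigma/2)=(\nu+o(1))t_j$. With $s_j=(-1)^{\sigma_j}$, Lemma 4.1 now yields
$$
\lambda_j^\sigma=-\frac{8\pi^2s_j}{\nu h^2}(1+o(1))\Big[a_1+2a_2\sum_{i\ne j}s_i+\mathcal O_*(q^{3/2})\Big], \tag{4.4}
$$
where the factor $1+o(1)$ is smooth in $h$. Since $a_2=\mathcal O_*(q^{1.4})$ by (3.5), we also have
$$
S_h(u^\sigma)-S_h(u^0)=-4|\sigma|a_1+\mathcal O_*(q^{1.4}). \tag{4.5}
$$
Lemma 3.5 gives $a_1=-\theta h^{(d+1)/2}q\,[T(k)+o(1)]$. This proves (1.4) and (1.5).

Finally, $T$ is a nonzero real trigonometric sum with nonzero frequencies. Over long intervals, its mean tends to zero and the mean of $T^2$ tends to a positive limit, uniformly in the position of the interval. So there are $C,c_1>0$ such that $T$ takes values above $c_1$ and below $-c_1$ on every interval of length $C$. The sign changes follow. ∎

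*Proof of Theorem 1.3.* Since $J=1$, we have $T(k)=T_0\cos(\alpha k-\varphi)$ with $T_0>0$. Its zeros are the $k_m$, and $T'(k_m)=(-1)^m\alpha T_0$.

On the interval $I_m=\{|k-k_m|\le\pi/(2\alpha)\}$, fix $\varepsilon=2\pi/k_m$ and put $A(k)=A_{e_1}(k,2\pi/k)$. Cauchy's estimate gives $\partial_hA_{e_1}=\mathcal O(1/\varepsilon)$, while $dh/dk=\mathcal O(\varepsilon^2)$. By Lemma 3.5,
$$
\|A-T\|_{C^1(I_m)}\to0.
$$
By (4.4) and (4.5), each function under consideration is a nonvanishing smooth multiple of $A(k)+\mathcal O_*(q^{1/3})$. For large $m$, it thus has exactly one zero in $I_m$. This zero is simple and equals $k_m+o(1)$, which proves (1.6).

Now let $d=2$. For $\sigma=(0,0)$ and $\sigma=(1,1)$, the two small eigenvalues coincide by permutation symmetry. Lemma 3.5 at the wavenumber $\sqrt2k$ gives
$$
a_2=-\theta\,2^{-3/4}h^{3/2}q^{\sqrt2}\,[T(\sqrt2k)+o(1)].
$$
Since $3/2>\sqrt2$, formula (4.4) shows that the two transparent points satisfy
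$$
A(k)=\mp2^{1/4}e^{-(\sqrt2-1)\beta k_m}[T(\sqrt2k_m)+o(1)],
$$
with the upper sign for $h_m^{00}$ and the lower sign for $h_m^{11}$. Subtract these relations and apply the mean value theorem with $A'=(-1)^m\alpha T_0+o(1)$. This gives (1.7).

The numbers $\sqrt2\alpha k_m=\sqrt2\pi m+\text{const}$ are equidistributed modulo $2\pi$. Hence the bracket in (1.7) can vanish only on a set of integers of density zero. ∎

## 5. Conclusion

Saturation keeps the nearest singularities of the ground state off the imaginary axis in every dimension. We have shown that this forces the PN barrier and the translational eigenvalues to change sign infinitely often as $h\to0$. By (1.4), the Morse index of $u^\sigma$ equals $1+|\sigma|$ where $T(2\pi/h)\ge c_1$, and $1+d-|\sigma|$ where $T(2\pi/h)\le-c_1$. On the chain, this proves the conjecture of [1] on transparent points. On the square lattice, the sequence acquires a phase shift, and for most $m$ the site-centred and cell-centred solitons become transparent at different spacings.

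Some questions remain open. For $d\ge3$ we have not shown that $J=1$, so the enumeration (1.6) is proved only for $d\le2$. For $d=1$ our remainder is too large to separate the on-site and inter-site transparent points. We have not treated dynamical stability or the fourth-order equation of [1].
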